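# Exponential and Gaussian decay of spin correlations in anisotropic spin-1/2 XY chains: a law uniform in temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of the transverse spin correlations of the anisotropic XY chain is determined rigorously, uniformly in distance, time and temperature up to $T=\infty$. The exponent is the value of an obstacle problem on an annulus. It gives an upper bound in both gapped phases away from the disorder circle. For subcritical fields the bound is attained by a fixed combination of the $xx$ and $yy$ correlations, at every time inside that circle and in the mean over any time interval $1/T$ outside it. At fixed temperature the exponent reduces to the one conjectured by Krones and Stolze. At high temperature it is Gaussian up to an explicit time proportional to $\ln T$, and it describes the whole crossover to exponential decay.

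---

Quantum spin chains are among the few many-particle systems whose thermal dynamics can be followed exactly to long times. They are tied to Toeplitz operators, nonlinear waves and potential theory, and these subjects often supply the tools for solving them.

The XY chain [1] is a system of free fermions, but a transverse spin is a string of Fermi operators, and its correlations are large determinants. Numerical work has therefore often preceded theory. Krones and Stolze [2] found exponential decay in the anisotropic chain at finite temperature and conjectured its exponent. They also noticed an initial Gaussian regime at high temperature, which appeared to last for a time of order $\ln T$. Here we prove one formula that contains both regimes and the crossover between them.

In units of the exchange constant, the Hamiltonian is

$$H=-\sum_j\left\{(1+\gamma)S^x_jS^x_{j+1}+(1-\gamma)S^y_jS^y_{j+1}+hS^z_j\right\}.\tag{1}$$

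We assume $0<\gamma\le1$ and $|h|\ne1$, exclude the disorder circle $h^2+\gamma^2=1$, and write $\gamma'=\sqrt{1-\gamma^2}$. With $\sigma=2S$, let $C^{\alpha\alpha'}(n,t)=\langle\sigma_n^\alpha(t)\sigma_0^{\alpha'}\rangle$ be the bulk correlations of a long open chain at temperature $T=1/\beta$.

The Majorana operators $c_{j1}=\sigma^x_j\prod_{l<j}\sigma_l^z$ and $c_{j2}=\sigma^y_j\prod_{l<j}\sigma_l^z$ turn (1) into $\frac14c^{\mathsf T}\mathcal Hc$. Represent $\phi\in\ell^2(\mathbb Z)\otimes\mathbb C^2$ by $\sum_j\phi_jz^j$ with $z=e^{ik}$. Then $\mathcal H$ is multiplication by

$$\mathcal H=\begin{pmatrix}0&iq(z)\\-iq(1/z)&0\end{pmatrix},\qquad q(z)=h-\tfrac{1+\gamma}2z-\tfrac{1-\gamma}2z^{-1}.\tag{2}$$

Several limits are well understood. Static correlations decay exponentially [3], and the $T=\infty$ autocorrelation is known exactly and has a Gaussian envelope [4]. Fixed-temperature asymptotics were derived for the isotropic chain [5,6] and for the critical Ising chain [7]. The high-temperature analysis in [6] treats the isotropic chain at fixed $n$ and $t$. For the noncritical Ising chain, the exponent has been obtained by nonrigorous semiclassical, form-factor and hydrodynamic arguments [8,9]. None of these results is uniform in the region $t\sim\ln T\to\infty$.

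Our method builds on ideas from other problems. A functional like (4) below, without the constraint, occurs in the effective form-factor approach [10]. Constrained variational problems and the associated "$g$-functions" come from dispersive wave theory [11]. The closest analogue of our crossover is that of the thinned sine-kernel determinant [12].

The eigenvalues of (2) are $\pm\varepsilon_k$, where $\varepsilon_k=\sqrt{(\cos k-h)^2+\gamma^2\sin^2k}>0$. The conjecture of [2] is that for $|h|<1$ the correlation $C^{xx}$ decays as $e^{-f}$ up to a power of $t$, with

$$f=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,|n-t\varepsilon_k'|\,L(k),\qquad L(k)=\ln\coth\frac{\beta\varepsilon_k}2 .\tag{3}$$

This expression diverges as $T\to\infty$, and we replace it as follows.

The polynomial $z^2q(z)q(1/z)$ has two simple zeros in the unit disc. The part $|z|<1$ of the curve $\varepsilon^2=q(z)q(1/z)$ is therefore an annulus $\mathcal A$. Its boundary $\Gamma$ consists of the two bands $\Gamma_\pm$, on which $\varepsilon=\pm\varepsilon_k$. We write $\oint$ for integration over both, with $k$ increasing. Put $\varphi=nk+t\varepsilon$. For a real function $\rho$ on $\Gamma$, let $D(\rho)=\iint_{\mathcal A}|\nabla\rho|^2$ be the Dirichlet integral of its harmonic extension. For an obstacle $W>0$ define

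$$E[W]=\frac1{4\pi}\max_{|\rho|\le W}\left\{\oint\rho\,d\varphi-\tfrac12D(\rho)\right\},\qquad E=E[L].\tag{4}$$

Dropping $D$ gives back $f$. We also set

$$\tilde C=(1+\gamma)C^{xx}-(1-\gamma)C^{yy},$$

$$N=2+|n|+|t|,\qquad \ell=\ln(2+T),\qquad \Delta=\ell N^{2/3}\ln^2N .$$

Fix any $T_1>0$. The positive constants $K$ and $c$, and those implied by $O(\cdot)$, depend only on $\gamma$, $h$ and $T_1$.

**Theorem.** *The following hold for all $T\ge T_1$, $n\in\mathbb Z$ and $t\in\mathbb R$.*

*(a) For $\alpha,\alpha'\in\{x,y\}$, $\ \ln|C^{\alpha\alpha'}(n,t)|\le-E+K\Delta$.*

*(b) If $h^2+\gamma^2<1$, then $\big|\ln|\tilde C(n,t)|+E\big|\le K\Delta$. In particular, $\tilde C$ never vanishes.*

*(c) If $|h|<1$, then*

$$\frac1\beta\int_t^{t+\beta}\Big|\ln|\tilde C(n,t')|+E(n,t')\Big|\,dt'\le K\Delta .$$

*If in addition $h=0$ or $\gamma=1$, this also holds with $C^{xx}$ in place of $\tilde C$.*

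To evaluate $E$, put $p(k)=\cos k\,(\gamma'^2\cos k-h)$, let $\bar p$ be its average with weight $1/\varepsilon_k$, and define

$$Z(k)=\int_0^k\frac{p(k')-\bar p}{\varepsilon_{k'}}\,dk',\qquad \kappa=\frac{\gamma'^2}4-\frac{\bar p}2 .$$

**Proposition.** *(i) We have $0\le f-E\le K\ell^2\ln N$ and $E\ge c\,(|n|\ell+|t|\min(|t|,\ell))$.*

*(ii) For $n=0$, $E=\kappa t^2$ if $|t|\le t_*$, and $E<\kappa t^2$ otherwise, where*

$$t_*=\min_k\frac{L(k)}{|Z(k)|}=\frac{\ln T}{\max|Z|}+O(1).\tag{5}$$

*(iii) Let $\Phi(n,t)=E[1]$, for real $n$ and $t$. As $T\to\infty$,*

$$E=(\ln T)^2\,\Phi(n/\ln T,\,t/\ln T)+O(N).$$

*For $h=0$ and $x>1/\max|Z|$,*

$$\partial_x\Phi(0,x)=\tfrac x2\,(1+\gamma^2-e_1^2-e_2^2),\tag{6}$$

*where $\gamma<e_1<e_2<1$ solve*

$$\int_\gamma^{e_1}|S|\,d\varepsilon=\int_{e_2}^1|S|\,d\varepsilon=\frac1x,\qquad S^2=\frac{(\varepsilon^2-e_1^2)(\varepsilon^2-e_2^2)}{(\varepsilon^2-\gamma^2)(\varepsilon^2-1)} .\tag{7}$$

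By (i), the relative error $\Delta/E$ is $O(N^{-1/3}\ln^2N)$ for large $N\ge\ell$, whatever the temperature. At fixed $T$ the theorem thus establishes the exponent (3), including on the light cone. Equation (5) confirms the logarithmic crossover time seen in [2] and gives its coefficient.

For $h=0$, the case shown in the figures of [2], $Z$ is Jacobi's zeta function and $\kappa=(1+\gamma^2)/4-\mathbf E/2\mathbf K$, with complete elliptic integrals of modulus $\gamma'$. As $\gamma\to0$ this tends to the known isotropic value $1/4$ [4].

*Proof of the Proposition.* Suppose $\rho=2\,\mathrm{Re}\,g$ is admissible, with $g$ holomorphic on $\mathcal A$, and put $\mu=d(\varphi-2\,\mathrm{Im}\,g)/dk$. By Green's formula, replacing $\rho$ by $\tilde\rho$ raises the bracket in (4) by at most $\oint(\tilde\rho-\rho)\mu\,dk$. Hence $\rho$ is a maximizer if

$$\rho=W\ \text{ where }\mu>0,\qquad \rho=-W\ \text{ where }\mu<0.\tag{8}$$

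Rescaling $\rho$ shows that

$$E[W]\le E[aW]\le aE[W]\qquad(a\ge1).\tag{9}$$

Unless it vanishes identically, $\varphi'$ has a bounded number of zeros. Take $\rho=W\,\mathrm{sgn}\,\varphi'$, with the jumps interpolated linearly over intervals of length $O(1/N)$. If $W\le K\ell$ and $|W'|\le K$, this gives

$$0\le\frac1{4\pi}\oint W|d\varphi|-E[W]\le K\ell^2\ln N,\tag{10}$$

which proves the first claim in (i).

The differential

$$d\varepsilon+i(p-\bar p)\frac{dk}\varepsilon=i\left[z(\gamma'^2\cos k-h)-\bar p\right]\frac{dk}{\varepsilon}$$

is holomorphic on $\mathcal A$ and has no period. For $n=0$, take $2g$ to be $it$ times its integral. Then $\mu=0$, and $\rho=\mp tZ$ on $\Gamma_\pm$ after a common constant is removed. This is the unconstrained maximizer, unique up to a constant, and its value is $\frac1{8\pi}\oint\rho\,d\varphi=\kappa t^2$. In particular $\kappa>0$. Since $Z$ is odd and $L$ is even, (ii) follows. Constants and multiples of $\mp Z$, used as trial functions, give the lower bound in (i).

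The scaling form in (iii) follows from $L=\ln T+O(1)$, (9) and homogeneity.

For $h=0$, the function $\varepsilon$ maps $\mathcal A$ two-to-one onto the sphere slit along $\pm[\gamma,1]$. Cut $S$ along $\pm[\gamma,e_1]$ and $\pm[e_2,1]$, with $S(\infty)=1$, and set $2g=ix\int_\infty^\varepsilon(1-S)\,d\varepsilon$. By (7), $g$ is single-valued and $|\rho|\le1$. On the cuts $\mu=0$. On the upper sides of $\pm[e_1,e_2]$ we have $\rho=1$ and $\mu>0$, and on the lower sides both signs are reversed. So (8) holds. Then $\partial_x\Phi=\frac1{4\pi}\oint\rho\,d\varepsilon$, and the residue at infinity gives (6).

It remains to solve (7). The difference of its two integrals increases strictly in both $e_1$ and $e_2$. It vanishes along a curve from $e_1=\gamma$ to $e_1=e_2$, on which their common value runs continuously from $0$ to $\max|Z|$. ∎

We turn to the theorem, beginning with a determinant formula. Let $P$ project onto the sites $j\ge0$, and let $Q=1-P$. A function on $\Gamma$ acts on the one-particle space by multiplication in each band. In particular $U=e^{i\varphi}=z^ne^{it\mathcal H}$.

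For $v\in\mathbb C^2$ with $v^{\mathsf T}v=1$, put $s_j^v=v_1\sigma_j^x+v_2\sigma_j^y$. Conjugation by $s_0^v$ acts on the Majorana operators as $-\theta_v$, where $\theta_v=2P-1-2vv^{\mathsf T}$ and $v$ is placed at site 0. Consider

$$C=\langle s_n^{v'}(t-i\beta\zeta)\,s_0^v\rangle,\qquad 0\le\zeta\le1,$$

with $v$ and $v'$ fixed. In a finite chain, $e^{-\beta H}$ times the two spins is, up to a phase, an element of the complex spin group. If such an element induces the rotation $O$, its squared trace is $\det(1+O)$. This is elementary for exponentials of quadratic forms and extends by analyticity. Hence

$$|C|^4=\det\mathcal G,\qquad\mathcal G=(M\theta)(M\theta)^*,$$

$$M=\tfrac12(\theta+\theta')+\tfrac12\tanh(\beta\mathcal H/2)\,(\theta-\theta'),\tag{11}$$

where $\theta=\theta_v$, $\theta'=\Xi\theta_{v'}\Xi^{-1}$ and $\Xi=e^{\beta\zeta\mathcal H}U$. The difference $\theta'-\theta$ is a finite-rank operator plus an integral of evolved finite-rank commutators. It converges in the trace norm $\|\cdot\|_1$ as the chain grows, so (11) holds for the infinite chain.

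We compare $\mathcal G$ with a simpler operator. Put

$$y=\sinh(\beta\varepsilon_k/2),\qquad r^2=\frac1{1+y^2},\qquad\tau^2=1-r^2,$$

$$P'=UPU^*,\quad A=P+P'-1,\quad B=P-P',\quad Y=Py^2P+Qy^2Q.$$

Then $A^2+B^2=1$ and $AB=-BA$. Define

$$\mathcal G_0=(1+Y)^{-1/2}(Y+A^2)(1+Y)^{-1/2}\ \ge\ c\beta^2 .$$

Write $\equiv$ for equality up to an operator of bounded rank and norm plus one of trace norm $O(\beta^2)$. Let $\mathsf t=\tanh(\beta\mathcal H/2)$. Since $[P,\mathcal H]$ has finite rank, expansion in $\beta$ gives

$$[P,\mathsf t]\equiv[P',\mathsf t]\equiv0,\qquad\theta\equiv2P-1,\qquad\theta'\equiv2P'-1 .$$

Therefore

$$\mathcal G\equiv A^2+\mathsf tB^2\mathsf t+[AB,\mathsf t]\equiv1-r^2B^2 .$$

The operators $Y-y^2$, $[r,P]$ and $[r,P']$ have trace norm $O(\beta^2)$, so $\mathcal G_0\equiv1-r^2B^2$ as well.

If $\Omega$ is the sum of an operator of rank $m$ and an operator $\Omega_2$, Weyl's inequalities give $|\det(1+\Omega)|\le(1+\|\Omega\|)^m e^{\|\Omega_2\|_1}$. Apply this to $\mathcal G_0^{-1}\mathcal G$, and to its inverse when $\mathcal G\ge c\beta^2$. We obtain

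$$\begin{aligned}4\ln|C|&\le\ln\det\mathcal G_0+K\ell&&\text{always},\\ 4\ln|C|&\ge\ln\det\mathcal G_0-K\ell&&\text{if }\|M^{-1}\|\le K/\beta .\end{aligned}\tag{12}$$

It remains to evaluate $\det\mathcal G_0$ and to bound $M^{-1}$. For the first task, replace $y$ by $e^\lambda y$ with $\lambda\ge0$, keeping the definitions of $r$ and $\tau$ in terms of $y$. Put $y_0=\min y$ and use the obstacle $W=1-\ln\tau$. Uniformly in $\lambda$ and $T$, the $k$-derivatives of $\ln y$ and $W$ are bounded, and $1\le W\le K\min W$.

We use two geometric facts. A real multiple $u$ of $\int dk/\varepsilon$ maps $\mathcal A$ conformally onto a cylinder $|\mathrm{Im}\,u|<u_0$, $u\sim u+2\pi$. The involution $\iota(z,\varepsilon)=(\bar z,-\bar\varepsilon)$ exchanges $\Gamma_+$ and $\Gamma_-$, reversing both the orientation and the sign of $\varphi$.

**Lemma 1.** *There is a maximizer $\rho=2\,\mathrm{Re}\,g$ for $E[W]$, with $g$ holomorphic on $\mathcal A$ and continuous up to $\Gamma$. It satisfies (8) almost everywhere, and*

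$$\|\rho'\|_{H^{1/2}}+\|\mu\|_{H^{1/2}}\le KN .$$

*For almost every $\lambda$, $\ \partial_\lambda E[W]=-\frac1{4\pi}\oint r^2|\mu|\,dk$.*

*Proof.* A maximizer exists by weak compactness in $H^{1/2}$. By concavity we may take it invariant under $\iota$. Its fluxes through $\Gamma_\pm$ are then equal and sum to zero, so its harmonic conjugate is single-valued.

Maximality says $\langle\mu,\tilde\rho-\rho\rangle\le0$ for all admissible $\tilde\rho$, where $\mu$ is at first a distribution. Thus $\mu$ is a measure, and

$$\oint W|\mu|\,dk=\langle\mu,\rho\rangle=\oint\rho\,d\varphi-D(\rho)\le KN\max W .$$

It follows that $\oint|\mu|\,dk\le KN$.

Let a subscript $s$ denote translation by $s$ in $u$, which preserves $D$. With $\phi=2\rho-\rho_s-\rho_{-s}$,

$$D(\rho_s-\rho)=\oint\phi\,d\varphi-\langle\mu,\phi\rangle .$$

Moving one difference onto $d\varphi$ bounds the first term by $KN|s|\,D(\rho_s-\rho)^{1/2}$. The second term is at most $\oint(W_s+W_{-s}-2W)|\mu|\,dk\le KNs^2$. Hence $D(\rho_s-\rho)\le KN^2s^2$, which gives the Sobolev bounds and the continuity of $g$. The identity $\langle\mu,\rho\rangle=\oint W|\mu|\,dk$ now gives (8).

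Finally, the inequality preceding (8) yields $E[\tilde W]\le E[W]+\frac1{4\pi}\oint(\tilde W-W)|\mu|\,dk$. Since $\partial_\lambda W=-r^2$, the derivative formula follows. ∎

Put $V=Ue^{\bar g-g}$, a unimodular function whose phase has derivative $\mu$, and let $\delta=N^{2/3}\ln N$. Call a function $b$ on $\Gamma$ *slow* if

$$\|b\|_\infty\le K,\qquad\|b'\|_2\le KN^{2/3},\qquad\|b'\|_{H^{1/4}}\le KN^K .$$

Multiplication by a Hölder-$\frac12$ function is bounded on $H^{1/4}$, so products of slow functions are slow.

**Lemma 2.** *Let $F$ be smooth on $[0,\infty)$ with exponentially decaying derivatives. Then $F(W\pm\rho)$ is slow. For slow $b$ we have $\|[P,b]\|_1\le K\delta$, and*

$$\|QbVP\|_1\le K\delta\ \text{ if }\mu\ge0\text{ on }\{b\ne0\},\qquad \|PbVQ\|_1\le K\delta\ \text{ if }\mu\le0\text{ on }\{b\ne0\}.$$

*Proof.* Let $\omega=W\pm\rho\ge0$ and $\eta=N^{-2/3}$. From $\omega(k\pm\eta)\ge0$ we get $|\omega'|\le(\omega+R)/\eta$, where $R$ is the larger of the two Taylor remainders in modulus. By Lemma 1, $\|R\|_2\le KN\eta^{3/2}=K$. Thus $\|F(\omega)'\|_2\le K/\eta$. The $H^{1/4}$ bound follows from the multiplier property just noted.

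The band projections are smooth, so it suffices to treat scalar Hankel operators. We use the standard dyadic estimate [13]. Let $\psi_j(s)=2^j\psi(2^js)$ be Schwartz filters with frequencies in $[-2^{j+1},-2^{j-1}]$ whose transforms sum to one on the negative integers. The $j$th piece of the Hankel operator has rank $O(2^j)$ and Hilbert–Schmidt norm $O(2^{j/2})\|\psi_j*(bV)\|_2$. Hence

$$\|QbVP\|_1\le K\sum_{j\ge0}2^j\|\psi_j*(bV)\|_2 .$$

If $\mu\ge0$ wherever $b\neq0$, then

$$\psi_j*(bV)(k)=\int\psi_j(s)\left[(bV)(k-s)-(bV)(k)\,e^{-is\mu(k)}\right]ds .$$

The bracket has $L^2$ norm at most $K(N^{2/3}|s|+N|s|^{3/2})$. Also $\|bV\|_{H^{5/4}}\le KN^K$. The $j$th term of the sum is therefore at most

$$K\min\left(2^j,\ N^{2/3}+N2^{-j/2},\ N^K2^{-j/4}\right),$$

and the sum is $O(\delta)$. Complex conjugation gives the bound on $PbVQ$, and the same argument with $V=1$ gives the commutator bound. ∎

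**Lemma 3.** $\ \ln\det\mathcal G_0=-4E+O(\Delta)$.

*Proof.* Write $\mathcal T(b)=PbP$. Since $A^2=PP'P+Q(1-P')Q$, the operator $\mathcal G_0$ is block diagonal. The antiunitary map $\phi\mapsto z^{-1}\sigma^x\bar\phi$ commutes with $\mathcal H$ and exchanges $P\leftrightarrow Q$ and $U\leftrightarrow U^*$. Hence $\ln\det\mathcal G_0=\Lambda(U)+\Lambda(U^*)$ at $\lambda=0$, where

$$\Lambda(U)=\ln\det\left[\mathcal T(1+y^2)^{-1}\mathcal S\right],\qquad\mathcal S=\mathcal T(y^2)+\mathcal T(U)\mathcal T(U)^* .$$

Differentiate, and use $\|\mathcal T(1+y^2)^{-1}-\mathcal T(r^2)\|_1\le K$. This gives

$$\tfrac12\partial_\lambda\Lambda(U)=\mathrm{Tr}\left[\mathcal S^{-1}\mathcal T(y^2)-\mathcal T(\tau^2)\right]+O(1).\tag{13}$$

A holomorphic function on $\mathcal A$ has the form $g_0(z)+g_1(z)z\varepsilon$ and acts as $g_0+g_1z\mathcal H$. Therefore $e^{\pm g}$ preserve the range of $P$. Set $\nu=1/(1+y_0)$ and

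$$a=\begin{pmatrix}d_1&\nu V\\-\nu\bar V&d_2\end{pmatrix},\qquad d_1=\frac{\nu y^2e^\rho}{y_0},\qquad d_2=\nu y_0e^{-\rho}.$$

The Schur complement of $\mathcal T(d_2)$ in $\mathcal T(a)$ is $(\nu/y_0)\,\mathcal T(e^g)^*\mathcal S\,\mathcal T(e^g)$. So $J=(\mathcal T(a)^{-1})_{11}$ satisfies $0\le J\le\mathcal T(d_1)^{-1}$, and

$$J\,\mathcal T(d_1)=\mathcal T(e^{-g})\,\mathcal S^{-1}\mathcal T(y^2)\,\mathcal T(e^g).$$

Conjugating $\mathcal T(\tau^2)$ in the same way changes it by $-Pe^{-g}Q\tau^2Pe^gP$. The trace norm of this term is at most $Ke^{\max W}\max\tau^2\le K$. Up to $O(1)$, the right side of (13) is thus $\mathrm{Tr}[J\,\mathcal T(d_1)-\mathcal T(\tau^2)]$.

We now invert $\mathcal T(a)$ approximately. The entries $d_1$ and $d_2$ equal $e^{-(W-\rho)}$ and $e^{-(W+\rho)}$ times uniformly smooth functions bounded above and below. The determinant $\det a=\nu^2/r^2$ is also bounded above and below.

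Choose a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Put $\chi_1=\chi(W-\rho)$ and $\chi_2=\chi(W+\rho)$. Since $W\ge1$, we have $\chi_1\chi_2=0$. Then $a=a_-a_+$ with

$$a_+=\begin{pmatrix}1&\nu\chi_1V/d_1\\-\nu\chi_2\bar V/d_2&1\end{pmatrix},\qquad a_-=\begin{pmatrix}d_1+\nu^2\chi_2/d_2&\nu(1-\chi_1)V\\-\nu(1-\chi_2)\bar V&d_2+\nu^2\chi_1/d_1\end{pmatrix}.$$

The diagonal entries and the coefficients of $V$ and $\bar V$ are slow. By (8) and Lemma 2, $Qa_+^{\pm1}P$ and $Pa_-^{\pm1}Q$ have trace norm $O(\delta)$. Hence $\mathcal R=\mathcal T(a_+^{-1})\mathcal T(a_-^{-1})$ satisfies $\mathcal T(a)\mathcal R=1+\Omega$ with $\|\Omega\|_1\le K\delta$.

Split the singular values of $\Omega$ at $1/2$. This writes $\Omega=\Omega_1+\Omega_2$, with $\Omega_1$ of rank $O(\delta)$ and $\|\Omega_2\|\le1/2$. The bounded operator $\mathcal R'=\mathcal R(1+\Omega_2)^{-1}$ differs from $\mathcal R$ by $O(\delta)$ in trace norm, and from $\mathcal T(a)^{-1}$ by an operator of rank $O(\delta)$. The operator $\mathcal T(d_1)^{1/2}(J-\mathcal R'_{11})\mathcal T(d_1)^{1/2}$ is bounded and has rank $O(\delta)$, so its trace is $O(\delta)$. We may therefore replace $J$ by $\mathcal R_{11}$.

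Put $b_1=\nu\chi_1V/d_1$ and $b_2=\nu(1-\chi_2)d_1\bar V/\det a$, so that $b_1b_2=r^2\chi_1$. Up to $O(\delta)$ in trace norm,

$$\mathcal R_{11}\mathcal T(d_1)-\mathcal T(\tau^2)=Pb_1Qb_2P .$$

Fourier expansion gives

$$\mathrm{Tr}\,Pb_1Qb_2P-\mathrm{Tr}\,Pb_2Qb_1P=\frac1{2\pi i}\oint b_2\,db_1 .$$

Derivatives of the band projections drop out here because they are off-diagonal. The second trace is $O(\delta)$. The right side is $\frac1{2\pi}\oint r^2\chi_1\mu\,dk+O(\delta)$, and $\chi_1\mu=\max(\mu,0)$ by (8).

Passing to $U^*$ reverses the signs of $\rho$ and $\mu$. With Lemma 1 we obtain

$$\partial_\lambda\left[\Lambda(U)+\Lambda(U^*)\right]=\frac1\pi\oint r^2|\mu|\,dk+O(\delta)=-4\,\partial_\lambda E[W]+O(\delta).$$

Integrate from $0$ to a value $\lambda=O(\ell+\ln N)$ at which $y_0\ge N$. There $\Lambda=O(1)$ because $\mathrm{Tr}\,B^2\le KN^2$, and $E[W]=E[1]+O(1)$ by (9). Thus

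$$\ln\det\mathcal G_0=-4\,(E[L+1]-E[1])+O(\Delta).$$

Finally, $E[L+1]-E[1]-E[L]$ is $O(\ell^2\ln N)$ by (10) and $O(N)$ by (9). The smaller of these bounds is $O(\Delta)$. ∎

Lemma 3 and (12) prove part (a), and they give the same upper bound for all $0\le\zeta\le1$.

For the lower bounds we choose

$$v=v'=(2\gamma)^{-1/2}\left(\sqrt{1+\gamma},\,-i\sqrt{1-\gamma}\right).\tag{14}$$

Transposition in the $\sigma^z$ basis, combined with spatial reflection, gives $C^{xy}=-C^{yx}$. Hence $C=\tilde C/2\gamma$. The choice (14) is suggested by Suzuki's relation between the XY chain and the two-dimensional Ising model [14]. The next proof is a quantitative form of the vanishing-lemma idea from Riemann–Hilbert theory [15].

**Lemma 4.** *We have $\|M^{-1}\|\le K/\beta$ in each of the following cases:*

1. *$v$ is given by (14), $h^2+\gamma^2<1$ and $\zeta=0$;*
2. *$v$ is given by (14), $1-\gamma^2<h^2<1$ and $\zeta=1/2$;*
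3. *$v=v'=(1,0)$, $h=0$ and $\zeta=1/2$.*

*Proof.* Since $M\theta-1$ is compact, it suffices to bound $M$ from below. Let

$$\mathcal W=\gamma'\mathcal H+\gamma'^2\cos k-h=\mathcal W_0+\mathcal W_1z+\mathcal W_1^*z^{-1}.$$

Its eigenvalue on $\Gamma$ is $w=\gamma'\varepsilon+\gamma'^2\cos k-h$. The product of its two eigenvalues is $\gamma^2(h^2+\gamma^2-1)$. For $v$ in (14) and $v_\perp=(-v_2,v_1)$, direct multiplication gives

$$\mathcal W_1v=0,\qquad v_\perp^*\mathcal W_1=0,\qquad v_\perp^*\mathcal W_0v=0 .$$

The $+1$ eigenspace of $\theta$ consists of sequences on $j\ge0$ with $\phi_0\parallel v_\perp$. The $-1$ eigenspace consists of sequences on $j\le0$ with $\phi_0\parallel v$. The three identities say that these spaces are $\mathcal W$-orthogonal, so $\theta^*\mathcal W\theta=\mathcal W$.

In case 1, also $\theta'^*\mathcal W\theta'=\mathcal W$, and $\mathcal W$ has the sign of $\mathcal H$. Let $M\psi=\eta$ and $\phi=\theta\psi$. Then $\theta'\psi=(1+e^{\beta\mathcal H})\eta-e^{\beta\mathcal H}\phi$. The vectors $\phi$ and $\theta'\psi$ give the same value of the form $\mathcal W$, so

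$$c\beta\|\phi\|^2\le\langle\phi,\mathcal W(e^{2\beta\mathcal H}-1)\phi\rangle\le K\left(\|\phi\|\|\eta\|+\|\eta\|^2\right).$$

This proves case 1.

In case 2, $\mathcal W$ is definite, and $m(z)=(-zq(1/z))^{1/2}$ is holomorphic and zero-free in the closed disc. Map $\phi=(\phi^{(1)},\phi^{(2)})$ to the function

$$F=(w/z)^{1/2}\,\hat\phi,\qquad\hat\phi=m\phi^{(1)}-iz\varepsilon\,\phi^{(2)}/m$$

on $\Gamma$. This turns $\mathcal H$ into multiplication by $\varepsilon$, and the form $\mathcal W$ into a multiple of the squared norm of $L^2(|du|)$.

The range of $P$ corresponds to holomorphic $\hat\phi$. On $\mathcal A$, the function $w/z$ has no zero and one double pole. The pole lies at $z=0$, $z\varepsilon=\gamma'/2$, where $\hat\phi$ is a nonzero multiple of $v^{\mathsf T}\phi_0$. On each of $\Gamma_\pm$, $w/z$ winds once. The $+1$ eigenspace of $\theta$ therefore becomes the Hardy space of *antiperiodic* functions on the strip $|\mathrm{Im}\,u|<u_0$.

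Denote boundary values on $\Gamma_\pm$ by $F_\pm$, regarded as functions of $\mathrm{Re}\,u$. Expanding in $e^{iju}$, $j\in\mathbb Z+\frac12$, shows that the orthogonal complement consists of the pairs $(G_-,-G_+)$ with $G$ in the same Hardy space.

The branch points are real, so $\iota$ has fixed points and acts as $u\mapsto\bar u$. Consequently $\Xi$ multiplies the two components by $\xi$ and $1/\xi$, where $|\xi|=e^{\beta\varepsilon_k/2}$. Write $\psi=(F_++G_-,\,F_--G_+)$, and write $\Xi^{-1}\psi$ likewise with $\hat F,\hat G$. Define

$$\begin{aligned}R_1&=F_++G_--\xi(\hat F_++\hat G_-),&R_2&=\hat F_--\hat G_+-\xi(F_--G_+),\\R_3&=\hat F_+-\hat G_-+\bar\xi(F_+-G_-),&R_4&=F_-+G_++\bar\xi(\hat F_-+\hat G_+).\end{aligned}$$

Then $R_1=R_2=0$ and $\|R_3\|+\|R_4\|\le K\|M\psi\|$. It suffices to prove, for arbitrary quadruples, that

$$\sum_i\|R_i\|^2\ge c\beta^2\|(F,G,\hat F,\hat G)\|^2 .\tag{15}$$

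Put $F^\sharp(u)=\overline{F(\bar u)}$. Both sides of (15) are invariant under the commuting involutions that send $(F,G,\hat F,\hat G)$ to

$$i(-\hat G,\hat F,-G,F)\qquad\text{and}\qquad(F^\sharp,G^\sharp,-\hat F^\sharp,-\hat G^\sharp).$$

We may thus restrict to joint eigenvectors. After multiplying by $i$ if necessary, $F$ and $G$ are real on the real axis, $\hat F=\pm iG$ and $\hat G=\mp iF$. Put $X_1=F_++\bar G_+$ and $X_2=G_+-\bar F_+$. Then

$$R_1=X_1\mp i\xi X_2,\qquad |X_1|^2-|X_2|^2=4\,\mathrm{Re}(F_+G_+).$$

Being real and antiperiodic, $F$ vanishes at some point of the real axis. The function $\mathrm{Re}(FG)$ is harmonic on the cylinder and has equal values on its two boundaries. Its Poisson integral at that point gives $\|X_1\|=\|X_2\|$, in a weighted norm uniformly equivalent to that of $L^2$. Since $|\xi|\ge1+c\beta$, we get $\|R_1\|\ge c\beta\|X_2\|$. Together with $|X_1|^2+|X_2|^2=2(|F_+|^2+|G_+|^2)$, this proves (15).

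In case 3 we use the known splitting of the zero-field chain [16]. By (2), $\mathcal H$ decomposes into two Majorana chains with alternating bonds $(1\pm\gamma)/2$. The operator $\theta_v$ and its translates cut each chain at a weak bond. Thus $M$ is the direct sum of two operators (11) for $\gamma=1$, with field $-(1-\gamma)/(1+\gamma)$ and rescaled $\beta$ and $t$. Case 2 applies to both. ∎

Case 1, together with (12) and Lemma 3, proves part (b), and hence part (c) for $\tilde C$ inside the disorder circle.

In cases 2 and 3 we obtain $\ln|C(t-i\beta/2)|\ge-E-K\Delta$. The thermal correlation is bounded and analytic in the strip $-\beta<\mathrm{Im}\,t<0$, so subharmonicity gives

$$\ln|C(t-i\beta/2)|\le\int_{-\infty}^\infty\frac{\ln|C(t')|+\ln|C(t'-i\beta)|}{2\beta\cosh[\pi(t'-t)/\beta]}\,dt' .$$

Use the upper bound for the second logarithm, and note from (4) that $|E(n,t')-E(n,t)|\le K\ell|t'-t|$. It follows that the nonnegative function $-E(n,t')+K\Delta(t')-\ln|C(t')|$ has average $O(\Delta)$ against this kernel. Restricting to $t\le t'\le t+\beta$ proves (c). For $\gamma=1$ we have $\tilde C=2C^{xx}$, which completes the proof of the theorem. ∎

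In summary, the single variational quantity (4) governs the transverse correlations of the anisotropic XY chain at subcritical field, from any fixed positive temperature up to $T=\infty$. It yields the exponent conjectured in [2], the Gaussian regime, the crossover time (5) and the crossover function.

Some questions remain open here. The error $\Delta$ is too large to test the power-law prefactor proposed in [2]. For $h\ne0$ and $\gamma<1$, the lower bound concerns $\tilde C$, and hence the larger of $|C^{xx}|$ and $|C^{yy}|$, rather than $C^{xx}$ alone. For $|h|>1$ we have only the upper bound, and the Ising results of [9] suggest additional decay there at fixed temperature.
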